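\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\HH}{{\mathbb H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\begin{document}

\title{The Lee-Yang Theorem for General Spins at Low Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Lee-Yang theorem, zeros of entire functions, Blume-Capel model}
\subjclass[2020]{Primary 82B20; Secondary 30C15}

\begin{abstract}
We consider ferromagnets whose single-spin Laplace transform has zeros off the imaginary axis, so that the theorems of Newman and Lieb-Sokal do not apply. We show that if these zeros are within Hausdorff distance $\delta$ of the axis, then the Lee-Yang theorem holds on every graph in which each site has a coupling of size at least $C\delta^2$, with $C$ an absolute constant. In particular, it holds at low temperature for every finitely supported even spin and every even polynomial lattice field of degree at least four. For bounded spins whose zeros have bounded local density, we prove a converse. For the Blume-Capel model we obtain an explicit condition that is optimal on trees and on $\Z$, and we find the asymptotics of the threshold on $\Z^d$ at high and at low temperature.
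\end{abstract}

\maketitle

\section{Introduction}

A ferromagnet on a finite set $\Lambda$ is given by even probability measures $\mu_v$ on $\R$, $v \in \Lambda$, and couplings $J_{uv} = J_{vu} \ge 0$ with $J_{vv} = 0$. Its partition function in the complex field $h \in \C^\Lambda$ is
$$
Z_J(h) = \int \exp \Big( \sum_{\{u,v\}} J_{uv} \phi_u \phi_v + \sum_v h_v \phi_v \Big) \prod_v d\mu_v(\phi_v),
$$
where the inverse temperature has been absorbed into $J$ and $h$. We assume throughout that each single-spin measure $\mu$ obeys $\int e^{|\phi|^p} \, d\mu < \infty$ for some $p > 2$. Its Laplace transform $L_\mu(h) = \int e^{h\phi} \, d\mu(\phi)$ is then an even entire function of order less than two.

The ferromagnet has the \emph{Lee-Yang property} if $Z_J(h) \neq 0$ whenever $\Re h_v > 0$ for all $v$. In that case the zeros in a uniform field are purely imaginary, and no phase transition can occur in a nonzero field; see \cite{FR} for this and other consequences. Lee and Yang \cite{LY} established the property for spins $\pm 1$. By theorems of Newman \cite{N1} and Lieb and Sokal \cite{LS}, it holds for all couplings if and only if each $L_{\mu_v}$ has only imaginary zeros. We call this \emph{Newman's condition}.

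Many standard spins violate Newman's condition. Examples are the Blume-Capel spin with a large crystal field and the density $e^{-\phi^6 - b\phi^2}$ with $b$ large \cite{N2}. However, the condition is necessary only because $J = 0$ is allowed, and so it leaves open what happens at low temperature. Kozitsky \cite{K1} raised the question whether the interaction can induce the Lee-Yang property. He and Holovatch showed that it can for the Blume-Capel model \cite{K1, KH}, and this was extended to the Blume-Emery-Griffiths model in \cite{K2}. These models have three-valued spins, and the method is to solve the two-site problem explicitly and cover the graph by a perfect matching. Related low-temperature results concern finite spin spaces on tori in a uniform field \cite{BBCKK, BBCK} and Ising spins with many-body interactions \cite{LR}. To our knowledge there has been no general criterion, and no result for a continuous spin that violates Newman's condition.

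\bigskip

In Section~\ref{s.main} we give such a criterion. The Lee-Yang property holds at strong coupling, uniformly in the graph, as soon as the zeros of $L_\mu$ are at finite Hausdorff distance from the imaginary axis. We also show that some hypothesis of this kind is needed. The proof finds an Ising spin hidden in $\mu$. The bond between two hidden spins is treated as a step of the Szeg\H{o} recursion, as was done for the Ising chain by Damanik, Munger, and Yessen \cite{DMY}, and each hidden spin shifts the field on its neighbors past their offending zeros. The fact that such shifts remove zeros from a strip is due to de Bruijn \cite{dB}; see \cite{BC, C} for extensions in one variable. We control the error terms with majorants in the manner of Levin \cite{L}.

Section~\ref{s.appl} contains the applications. The criterion covers all finitely supported spins and all even polynomial lattice fields. For the Blume-Capel model on $\Z^d$, with weight $w$ for the spin value $0$, the condition of \cite{KH} reads $w \le 2 (\cosh J)^{1/2}$, and the dependence of the true threshold on the dimension was left open there. We show that $w \le 2(\cosh J)^d$ suffices on tori, that this is exact for $d = 1$, and that the threshold is asymptotic to $e^{dJ}$ as $J \to \infty$. The general facts about stable functions that we use are collected in the appendix.

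\section{The Lee-Yang Property at Strong Coupling}\label{s.main}

In this section we prove the sufficient condition and its partial converse.

\subsection{Stable Functions}

We write $h = x + iy$ and $\HH = \{ h \in \C : x > 0 \}$. A polynomial in $n$ variables is \emph{stable} if it has no zeros in $\HH^n$. Let $\mathcal{A}_n$ be the Fr\'echet space of entire functions on $\C^n$ for which
$$
\|F\|_\varepsilon = \sup_h |F(h)| e^{-\varepsilon |h|^2} < \infty \quad \text{for all } \varepsilon > 0,
$$
and let $\mathcal{S}_n$ be the closure of the stable polynomials in $\mathcal{A}_n$. By Hurwitz's theorem, a nonzero element of $\mathcal{S}_n$ has no zeros in $\HH^n$. We set
$$
F^\#(h) = \overline{F(-\bar h)}, \qquad T_J = \exp \Big( \sum_{\{u,v\}} J_{uv} \partial_u \partial_v \Big).
$$
The operator $T_J$ is continuous on $\mathcal{A}_n$ and preserves $\mathcal{S}_n$; see Proposition~\ref{p.ls}. It commutes with $\#$ and with translations, and
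\begin{equation}\label{e.ZT}
Z_J = T_J \Big[ \bigotimes_v L_{\mu_v} \Big].
\end{equation}
Since $\partial_u (e^{a \cdot h} F) = e^{a \cdot h} (\partial_u + a_u) F$, we also have
\begin{equation}\label{e.shift}
T_J [e^{a \cdot h} F](h) = \exp \Big( a \cdot h + \sum_{\{u,v\}} J_{uv} a_u a_v \Big) \, (T_J F)(h + Ja),
\end{equation}
where $(Ja)_u = \sum_v J_{uv} a_v$.

\subsection{The Main Result}

Denote by $\mathcal{Z}(\mu)$ the zeros of $L_\mu$, listed with multiplicity, and let
$$
\delta(\mu) = \mathrm{dist}_{\mathrm{H}} \big( \mathcal{Z}(\mu), i\R \big)
$$
be their Hausdorff distance from the imaginary axis. Thus $\delta(\mu) < \infty$ means that the zeros lie in a vertical strip and that the gaps between their imaginary parts are bounded.

\begin{theorem}\label{t.main}
There is an absolute constant $C_0$ with the following property. Suppose that $\delta(\mu_v) \le \delta < \infty$ and
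$$
\max_u J_{uv} \ge C_0 \delta^2
$$
for every $v \in \Lambda$. Then the ferromagnet has the Lee-Yang property.
\end{theorem}

In the opposite direction, we have the following.

\begin{theorem}\label{t.nec}
Suppose that $\mu$ violates Newman's condition, and that some ferromagnet with $\mu_v = \mu$ for all $v$ has the Lee-Yang property. Then:
\begin{enumerate}
\item $\inf_{y \in \R} \sum_{z \in \mathcal{Z}(\mu)} |z - iy|^{-2} > 0$;
\item if $S = \sup \operatorname{supp} \mu$ is finite, then $|\Re z| \le S \min_v \sum_u J_{uv}$ for all $z \in \mathcal{Z}(\mu)$.
\end{enumerate}
\end{theorem}

\begin{coro}\label{c.iff}
Let $\mu$ be compactly supported and violate Newman's condition. Assume that the number of $z \in \mathcal{Z}(\mu)$ with $|\Im z - y| \le 1$ is bounded in $y \in \R$. The following are equivalent:
\begin{enumerate}
\item $\delta(\mu) < \infty$;
\item there is $J_0$ such that every ferromagnet with single-spin measure $\mu$ and $\min_v \max_u J_{uv} \ge J_0$ has the Lee-Yang property;
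\item at least one ferromagnet with single-spin measure $\mu$ has the Lee-Yang property.
\end{enumerate}
\end{coro}

\begin{remarks}
{\rm (1) Theorem~\ref{t.main} needs no bound on the degrees and no perfect matching. For nearest-neighbor models it applies, below one fixed temperature, to all graphs without isolated vertices.

(2) The power $\delta^2$ is dictated by scaling. Replacing $\phi$ by $c\phi$ divides $\delta$ by $c$ and the couplings by $c^2$. We have not tried to compute $C_0$.

(3) We do not know whether the two conditions in Theorem~\ref{t.nec} are sufficient when the zeros form clusters of unbounded size. For unbounded spins we do not claim that a strip is necessary.}
\end{remarks}

\subsection{Splitting Off an Ising Spin}

\begin{definition}
An entire function $U$ of order less than two is \emph{$(A,K)$-dominant} if it has no zeros with real part at least $A$ and
$$
|U(x' + iy)| \le K |U(x + iy)| \quad \text{whenever } x \ge A, \; |x'| \le x, \; y \in \R.
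$$
\end{definition}

In this subsection, $L = L_\mu$ with $\delta(\mu) \le 1$. Since $L$ is even and positive on $\R$, Hadamard's theorem gives $L(h) = \prod (1 - h^2/z^2)$, where $z$ runs over the zeros in the upper half-plane. These are symmetric under $z \mapsto -\bar z$.

\begin{lemma}\label{l.sub}
Let $f(h) = \prod (1 - h^2/z^2)$ be a subproduct over a multiset that is symmetric under $z \mapsto -\bar z$. Then $f$ is even, $f^\# = f$, and $f$ is $(2,1)$-dominant.
\end{lemma}

\begin{proof}
Only the inequality needs an argument. The linear factors of $f$ can be grouped into terms $h - i\eta$ and $(h - i\eta)^2 - b^2$, with $\eta, b \in \R$ and $|b| \le 1$. For terms of the first kind the inequality is clear. With $s = y - \eta$, the squared modulus of a term of the second kind is $x^4 + 2x^2(s^2 - b^2) + (s^2 + b^2)^2$. Its values at $x$ and $x'$ differ by $(x^2 - x'^2)(x^2 + x'^2 + 2s^2 - 2b^2)$, which is nonnegative for $x \ge 2$ and $|x'| \le x$.
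\end{proof}

We first extract a factor of $L$ that behaves like $\cosh^2$. All constants in the next two proofs are absolute.

\begin{lemma}\label{l.sine}
Let $\tau = \pi/10$. We can write $L = Rf$, where $R$ and $f$ are positive multiples of subproducts as in Lemma~\ref{l.sub}, and
\begin{equation}\label{e.Rasy}
R(h) = e^{\tau h} \big( 1 + O(1/x) \big) \ \text{ for } x \ge 12, \qquad |R(h)| \le C e^{\tau |x|} \ \text{ for all } h.
\end{equation}
\end{lemma}

\begin{proof}
For any $y > 3$ there are two zeros within distance $3$ of $iy$ that form a pair symmetric under $z \mapsto -\bar z$. Indeed, each of the closed unit discs about $i(y \pm 2)$ contains a zero. If both of these zeros are imaginary, take them. Otherwise take one that is not, together with its mirror image.

Let $\zeta_k = 20 i (k - \frac12)$, $k \ge 1$, and $D_0 = 0$. Given $D_{k-1}$, put $y_k = \Im \zeta_k - D_{k-1}/2$, choose such a pair $z_k, z_k'$ near $iy_k$, and set $D_k = \Im (z_k + z_k') - 2y_k$. Then
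$$
|D_k| \le 6, \qquad |z_k - \zeta_k|, \, |z_k' - \zeta_k| \le 6, \qquad z_k + z_k' - 2\zeta_k = i(D_k - D_{k-1}).
$$
In particular, different pairs are disjoint. For $|x| \ge 12$, the function
$$
Q_k(h) = \frac{(z_k - h)(z_k' - h)}{(\zeta_k - h)^2}
$$
satisfies
$$
\log Q_k(h) = \frac{i(D_k - D_{k-1})}{\zeta_k - h} + O \big( |\zeta_k - h|^{-2} \big).
$$
We have $\sum_k |\zeta_k - h|^{-2} = O(1/|x|)$. Summation by parts shows that the first terms also form a convergent series with sum $O(1/|x|)$. Hence $\prod_k Q_k(h) = 1 + O(1/|x|)$.

Now $\cosh(\tau h/2) = \prod_k (1 - h^2/\zeta_k^2)$, and therefore
$$
\prod_k \Big( 1 - \frac{h^2}{z_k^2} \Big) \Big( 1 - \frac{h^2}{z_k'^2} \Big) = \cosh^2(\tau h/2) \prod_k \frac{Q_k(h) Q_k(-h)}{Q_k(0)^2}.
$$
It follows that $c = \prod_k Q_k(0)^2$ converges to a nonzero limit, which is positive because each $Q_k(0)$ is real. Let $R$ be $4c$ times the left-hand side, and let $f = L/R$. This gives the first claim in \eqref{e.Rasy}. The second follows by evenness for $|x| \ge 12$, and then from Lemma~\ref{l.sub} for $|x| < 12$.
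\end{proof}

\begin{prop}\label{p.split}
There are absolute constants $\lambda > 0$, $A \ge 2$, $K \ge 1$ such that, whenever $\delta(\mu) \le 1$,
$$
L_\mu(h) = e^{\lambda h} U(h) + e^{-\lambda h} U^\#(h)
$$
with an $(A,K)$-dominant function $U$.
\end{prop}

\begin{proof}
Let $L_\mu = Rf$ as in Lemma~\ref{l.sine}. By the Paley-Wiener-Schwartz theorem, $R(h) = \langle \nu, e^{hs} \rangle$ for a distribution $\nu$ in the variable $s$ that is supported in $[-\tau, \tau]$. It is real and even because $R$ is. Fix a smooth real function $\chi$, supported in $[-\tau/3, 2\tau]$, with $\chi(s) + \chi(-s) = 1$ for $|s| \le 3\tau/2$. The function
$$
R_+(h) = \langle \nu, \chi(s) e^{hs} \rangle
$$
is of exponential type. Moreover, $R_+^\#(h) = \langle \nu, \chi(-s) e^{hs} \rangle$, so that $R = R_+ + R_+^\#$.

Let $x \le 0$, and write $\psi(s) = \chi(s) e^{xs}$ as $\int k(u) e^{ius} \, du$. Then
$$
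\|k\|_1 \le C (\|\psi\|_1 + \|\psi''\|_1) \le C (1 + x^2) e^{\tau |x|/3}.
$$
Since $R_+(x + iy) = \int k(u) R(iy + iu) \, du$ and $R$ is bounded on the imaginary axis, we find
$$
|R_+(h)| \le C e^{\tau |x|/2} \quad \text{for } x \le 0.
$$
For $x \ge 0$ we use this bound in $R_+ = R - R_+^\#$. Together with \eqref{e.Rasy}, it gives $|R_+(h)| \le C e^{\tau x}$ for $x \ge 0$, and $|R_+(h)| \ge \frac12 e^{\tau x}$ for $x \ge A$, with $A$ large enough.

Put $\lambda = \tau/4$. Then $|e^{-\lambda h} R_+(h)|$ is at most $C e^{3\tau |x|/4}$ everywhere and at least $\frac12 e^{3\tau x/4}$ for $x \ge A$. Thus $e^{-\lambda h} R_+$ is $(A, 2C)$-dominant. By Lemma~\ref{l.sub}, so is $U = e^{-\lambda h} R_+ f$, and the identity follows from $f^\# = f$.
\end{proof}

\subsection{The Szeg\H{o} Step on a Star}

We approximate entire functions by their Jensen polynomials
$$
B_N G(h) = \sum_{j=0}^N \binom{N}{j} \Big( \frac{h}{N} \Big)^j G^{(j)}(0).
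$$
They depend linearly on $G$, which allows us to carry inequalities over to the approximants.

\begin{lemma}\label{l.major}
Let $U$ be $(A,K)$-dominant and $t \ge A$. Let $G = U(\cdot + t)$, and let $F$ be either $U(\cdot - t)$ or $U^\#(\cdot + t)$. Then $B_N G + \omega K^{-1} B_N F$ is stable for all $N \ge 1$ and $|\omega| < 1$.
\end{lemma}

\begin{proof}
Let $x \ge 0$. Each of $|F(h)|$, $|F^\#(h)|$, $|G^\#(h)|$ equals $|U(x' + iy)|$ for some $|x'| \le x + t$, and is therefore at most $K |G(h)|$. Hence $V = G + \omega K^{-1} F$ obeys $|V| \ge (1 - |\omega|) |G| > 0$ and $|V^\#| \le (K+1)|G|$ in the closed right half-plane. Now apply Proposition~\ref{p.polya} to $V$.
\end{proof}

\begin{prop}\label{p.star}
Let $J_0 = \max \{ A/\lambda, \lambda^{-2} \log K \}$, with the constants of Proposition~\ref{p.split}. Let $n \ge 1$, and let $L_0, \ldots, L_n$ be the Laplace transforms of measures $\mu_j$ with $\delta(\mu_j) \le 1$. Then, with $T = \exp ( J_0 \partial_0 (\partial_1 + \cdots + \partial_n) )$,
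$$
Z = T [L_0 \otimes \cdots \otimes L_n] \in \mathcal{S}_{n+1}.
$$
\end{prop}

\begin{proof}
Write $L_j = e^{\lambda h} U_j + e^{-\lambda h} U_j^\#$ for $j = 0, 1$. Since $L_j^\# = L_j$ for all $j$, we have $Z = E + E^\#$ with
$$
E = T \big[ e^{\lambda h_0} U_0 \otimes L_1 \otimes \cdots \otimes L_n \big].
$$
Put $t = J_0 \lambda \ge A$ and $\alpha = e^{-2 J_0 \lambda^2} \le K^{-2}$. Define
$$
G_0 = U_0(\cdot + t), \quad G_1 = U_1(\cdot + t), \quad F_0 = U_0(\cdot - t), \quad F_1 = U_1^\#(\cdot + t),
$$
and $G_j = L_j(\cdot + t)$ for $j \ge 2$. Inserting the splitting of $L_1$ and using \eqref{e.shift}, we obtain
\begin{equation}\label{e.szego}
E = e^{J_0 \lambda^2} e^{\lambda h_0} \big( e^{\lambda h_1} W + \alpha e^{-\lambda h_1} W' \big),
\end{equation}
where
$$
W = T[G_0 \otimes G_1 \otimes G_2 \otimes \cdots \otimes G_n], \qquad W' = T[F_0 \otimes F_1 \otimes G_2 \otimes \cdots \otimes G_n].
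$$
This has the form of a Szeg\H{o} step in the variable $e^{2\lambda h_1}$, in which the Boltzmann factor $\alpha$ of the hidden bond plays the role of the Verblunsky coefficient; compare \cite[Section~3]{DMY}. We need to show that $W$ dominates $\alpha W'$.

Define polynomials $W_N, W_N'$ by replacing every $G_j, F_j$ with $B_N G_j, B_N F_j$. Fix $h \in \HH^{n+1}$ and consider
$$
q(\omega) = T \Big[ \bigotimes_{j=0}^1 \big( B_N G_j + \omega K^{-1} B_N F_j \big) \otimes \bigotimes_{j=2}^n B_N G_j \Big](h).
$$
For $|\omega| < 1$, all factors are stable by Lemma~\ref{l.major}. For $j \ge 2$ we use here that $L_j$ is dominant by Lemma~\ref{l.sub}. Proposition~\ref{p.ls} then shows that $q$ has no zeros in $\D$. It is a polynomial of degree at most two, with constant term $W_N(h)$ and with $K^{-2} W_N'(h)$ as the coefficient of $\omega^2$. Consequently,
$$
W_N \neq 0 \quad \text{and} \quad \alpha |W_N'| \le K^{-2} |W_N'| \le |W_N| \quad \text{on } \HH^{n+1}.
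$$

Let $p_N(h) = (1 + \lambda h/N)^N$. Since $|p_N(-h)| < |p_N(h)|$ on $\HH$, the polynomial
$$
E_N = e^{J_0 \lambda^2} p_N(h_0) \big( p_N(h_1) W_N + \alpha \, p_N(-h_1) W_N' \big)
$$
is stable. By Proposition~\ref{p.hb}, $E_N + E_N^\# \in \mathcal{S}_{n+1}$. Finally, $E_N \to E$ in $\mathcal{A}_{n+1}$ by \eqref{e.szego} and Propositions~\ref{p.ls} and \ref{p.polya}. Hence $Z \in \mathcal{S}_{n+1}$.
\end{proof}

\subsection{Conclusion of the Proof of Theorem~\ref{t.main}}

Take $C_0 = J_0$. After replacing $\phi$ by $\delta \phi$, we may assume that $\delta = 1$. By assumption, the edges $\{u,v\}$ with $J_{uv} \ge J_0$ cover $\Lambda$. Choose a minimal subcover. It contains no triangle and no path with three edges, since an edge could otherwise be removed. It is therefore a disjoint union of stars, each with at least one edge.

Let $J'$ equal $J_0$ on these edges and zero elsewhere. Then $Z_{J'}$ is a tensor product of functions as in Proposition~\ref{p.star}, so it belongs to $\mathcal{S}_{|\Lambda|}$. As $J - J' \ge 0$, the same is true of $Z_J = T_{J - J'} Z_{J'}$. Since $Z_J(0) > 0$, it has no zeros in $\HH^\Lambda$. \hfill\qedsymbol

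\subsection{Obstructions}

\begin{proof}[Proof of Theorem~\ref{t.nec}]
Fix $v \in \Lambda$ and write $L = L_\mu$.

(1) Suppose that $\kappa_n = \sum_z |z - iy_n|^{-2} \to 0$. By Hadamard's theorem,
$$
L(iy_n + h) = L(iy_n) e^{i\gamma_n h} g_n(h), \qquad g_n(h) = \prod_z \Big( 1 - \frac{h}{z - iy_n} \Big) e^{h/(z - iy_n)}.
$$
Here $\gamma_n$ is real because $L$ is real on $i\R$. The inequality $|(1 - w) e^w| \le e^{|w|^2/2}$ gives $|g_n(h)| \le e^{\kappa_n |h|^2/2}$. Also, $g_n \to 1$ locally uniformly. Thus $g_n \to 1$ in $\mathcal{A}_1$.

Translate $h_u$ by $iy_n$ for each $u \neq v$. By \eqref{e.ZT} and \eqref{e.shift}, the function
$$
T_J \Big[ L(h_v) \prod_{u \neq v} g_n(h_u) \Big]
$$
differs from $Z_J$ by a nonvanishing factor and a purely imaginary translation. It therefore has no zeros in $\HH^\Lambda$. Its limit is $L(h_v)$, so Hurwitz's theorem yields Newman's condition, contrary to our assumption.

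(2) Set $h_u = x$ for all $u \neq v$. As $x \to +\infty$, the measures $e^{x\phi} d\mu / L(x)$ converge weakly to the point mass at $S$. Hence $Z_J / L(x)^{|\Lambda| - 1}$ converges, locally uniformly in $h_v$, to a positive multiple of $L(h_v + S \sum_u J_{uv})$. The claim follows from Hurwitz's theorem and evenness.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.iff}]
Theorem~\ref{t.main} shows that (1) implies (2), and (2) implies (3) trivially. Assume (3). By Theorem~\ref{t.nec}(2), the zeros lie in a strip. If no zero has imaginary part within $r \ge 1$ of $y$, our hypothesis gives $\sum_z |z - iy|^{-2} \le C/r$. By Theorem~\ref{t.nec}(1), $r$ is bounded.
\end{proof}

\begin{remark}
{\rm Mix the Ising spin with the uniform distribution on $[-2,2]$, so that $L(h) = (1 - \varepsilon) \cosh h + \varepsilon \sinh(2h)/(2h)$ with $0 < \varepsilon < 1$. For
$$
h_n = \log \big( 4\pi n (1 - \varepsilon)/\varepsilon \big) + i (2\pi n - \pi/2)
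$$
we have $2 e^{-h_n - s} L(h_n + s) \to (1 - \varepsilon)(1 - e^s)$ locally uniformly in $s$. So there are zeros near $h_n$, and they lie in no strip. However small $\varepsilon$ is, this spin fails to have the Lee-Yang property on every graph and at every temperature.}
\end{remark}

\section{Applications to Lattice Fields and the Blume-Capel Model}\label{s.appl}

In this section we verify the hypothesis of Theorem~\ref{t.main} for the standard classes of spins. We then derive explicit thresholds for three-valued spins.

\subsection{Discrete Spins and Polynomial Fields}

\begin{theorem}\label{t.classes}
In each of the following cases $\delta(\mu) < \infty$, and hence the Lee-Yang property holds at strong coupling on all graphs without isolated vertices.
\begin{enumerate}
\item $\mu$ is supported in $[-S,S]$ and has an atom at $S > 0$. This includes all finitely supported even measures other than the point mass at $0$.
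\item $d\mu = c \, e^{-V(\phi)} \, d\phi$, where $V$ is an even real polynomial of degree $m \ge 4$ with positive leading coefficient.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We have $|L_\mu(h)| \le e^{S|x|}$, and $e^{-Sh} L_\mu(h) \to \mu(\{S\})$ as $x \to +\infty$, uniformly in $y$. Hence $|L_\mu(h)| \ge c' e^{S|x|}$ for large $|x|$, and the zeros lie in a strip. Suppose the gaps were unbounded. Then a sequence of vertical translates of $L_\mu$ would converge to a zero-free entire function obeying both estimates. By the upper bound this limit has the form $e^{a + bh}$, and such a function cannot obey the lower bound for both signs of $x$.

(2) The zeros of these integrals are well studied \cite{dB, KK}. We include the saddle point argument for the two facts we need. Rescale so that $V$ has leading term $\phi^m/m$. By symmetry it suffices to consider $h = \rho^{m-1} e^{i\theta}$ with $0 \le \theta \le \pi/2$ and $\rho$ large. After the substitution $\phi = \rho u$, the exponent is $\rho^m$ times a polynomial in $u$ whose coefficients converge to those of $\Psi(u) = e^{i\theta} u - u^m/m$. Move the contour to the horizontal line through $u_0 = e^{i\theta/(m-1)} = s_0 + ib$.

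At a critical point $u = s + ib$ of $\Re \Psi$ on this line we have $\Re u^{m-1} = \cos \theta$, and hence
$$
\Re \Psi(u) = \Big( 1 - \frac1m \Big) s \cos \theta - b \sin \theta + \frac{b}{m} \Im u^{m-1}.
$$
If $|s| < s_0$, then $|u| < 1$, so that $|\Im u^{m-1}| < \sin \theta$ and the value is smaller than at $u_0$. If $s > s_0$, then $\Re u^{m-1} > \cos \theta$. If $s \le -s_0$, then $\Re u^{m-1} \le -\cos \theta$, with equality only for $s = -s_0$. So the maximum is attained only at $u_0$ and, when $\theta = \pi/2$, at $-\bar u_0$. It is nondegenerate because $\Re u_0^{m-2} > 0$.

Let $\phi(h) \sim h^{1/(m-1)}$ solve $V'(\phi) = h$ for large $h$ with $|\arg h| \le 3\pi/4$, and put
$$
I(h) = c \, \big( 2\pi / V''(\phi(h)) \big)^{1/2} \, e^{h \phi(h) - V(\phi(h))}.
$$
For a small fixed $\eta > 0$, the saddle point method gives, uniformly in $\theta$,
$$
L_\mu = \begin{cases} I (1 + o(1)), & \theta \le \pi/2 - \eta, \\ I (1 + o(1)) + I^\# (1 + o(1)), & \theta \ge \pi/2 - \eta. \end{cases}
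$$
Now $I'/I = \phi(h) + o(1)$, and $\Re \phi(h) \to +\infty$. Thus $I^\#/I \to 0$ for $x \ge 1$ in the second sector, and only finitely many zeros have $|x| \ge 1$. On the axis,
$$
L_\mu(iy) = 2 |I(iy)| \big( \cos \arg I(iy) + o(1) \big), \qquad \frac{d}{dy} \arg I(iy) \to +\infty.
$$
So $L_\mu$ changes sign on every unit interval of the axis at sufficiently large height.
\end{proof}

\begin{remark}
{\rm Riemann's function $\xi(\frac12 + h)/\xi(\frac12)$ is the Laplace transform of an even positive density with doubly exponential decay. Its zeros obey $|x| < \frac12$, and their gaps are bounded by the Riemann-von Mangoldt formula; see \cite{T}. Theorem~\ref{t.main} therefore applies to this spin unconditionally. By Newman's theorem and Hurwitz's theorem, the Riemann hypothesis says precisely that the coupling threshold for two such spins is zero.}
\end{remark}

\subsection{The Blume-Capel Model}

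Let the spin $\sigma_v$ take the values $\pm 1$ with weight $1$ and the value $0$ with weight $w_v > 0$. In terms of the crystal field, $w_v = e^{\beta \Delta}$. Newman's condition is $w_v \le 2$. Denote by $w_d(J)$ the supremum of all $w$ for which the model with $w_v = w$ and nearest-neighbor coupling $J$ has the Lee-Yang property on every torus $(\Z/M\Z)^d$, $M \ge 3$.

\begin{theorem}\label{t.bc}
The following statements hold.
\begin{enumerate}
\item The Lee-Yang property holds on any graph if
\begin{equation}\label{e.bc}
w_v \le 2 \prod_u (\cosh J_{uv})^{1/2} \quad \text{for all } v.
\end{equation}
\item On a tree with equality in \eqref{e.bc} at every site, increasing any one of the $w_v$ destroys the property.
\item We have $w_1(J) = 2 \cosh J$. For every $d$, we have $w_d(J) \ge 2 (\cosh J)^d$ and
\begin{align*}
w_d(J) & = 2 + dJ^2 + O(J^3) && \text{as } J \to 0, \\
w_d(J) & = (1 + o(1)) \, e^{dJ} && \text{as } J \to \infty.
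\end{align*}
\end{enumerate}
\end{theorem}

The relation $w = e^{dJ}$ is the one at which the vacant and the ordered configurations have equal weight. Note that the optimality statements refer to independent fields $h_v$, as in our definition of the Lee-Yang property.

For a positive weight function $W$ on $\{-1,0,1\}^\Lambda$, put
$$
p_W(\zeta) = \sum_\sigma W(\sigma) \prod_v \zeta_v^{1 - \sigma_v}.
$$
With $\zeta_v = e^{-h_v}$, the Lee-Yang property says that $p_W$ has no zeros in $\D^\Lambda$. (Points with some $\zeta_v = 0$ are covered by Hurwitz's theorem, since $p_W(0) > 0$.) The second part of the next lemma follows Ruelle \cite{R}.

\begin{lemma}\label{l.glue}
{\rm (1)} If $W_1$ on $\Lambda_1$ and $W_2$ on $\Lambda_2$ have the Lee-Yang property, then so does $2^{-k(\sigma)} W_1 W_2$ on $\Lambda_1 \cup \Lambda_2$, where $k(\sigma)$ counts the $v \in \Lambda_1 \cap \Lambda_2$ with $\sigma_v = 0$.

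{\rm (2)} Let $q$ be a real polynomial of degree at most two in each variable, without zeros in $\D^\Lambda$, and let $q^*(\zeta) = q(1/\zeta) \prod_v \zeta_v^2$. If $q^*(0) = 0$, then $q + q^*$ has no zeros in $\D^\Lambda$.
\end{lemma}

\begin{proof}
(1) We use two classical facts, both stated in \cite{LRS}. By Grace's theorem, if $a + b\zeta + c\zeta^2$ has no zeros in $\D$, then $a + \frac{b}{2}(\zeta_1 + \zeta_2) + c\zeta_1\zeta_2$ has none in $\D^2$. By Asano's lemma, if $a + b\zeta + c\zeta' + e\zeta\zeta'$ has no zeros in $\D^2$, then $a + e\zeta$ has none in $\D$.

Start from $p_{W_1} p_{W_2}$, with separate variables $\zeta, \zeta'$ for a common site, and write this product as $\sum c_{jk} \zeta^j \zeta'^k$. Apply Grace's theorem in both variables. Then contract $\zeta_1$ with $\zeta_1'$ and $\zeta_2$ with $\zeta_2'$, and set the two resulting variables equal. This gives $c_{00} + \frac12 c_{11} \zeta + c_{22} \zeta^2$. Repeat at every common site.

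(2) For $r < 1$, the polynomial $q_r(\zeta) = q(r\zeta)$ has no zeros in the closed polydisc, and $|q_r^*| = |q_r|$ on the torus. Hence $|q_r^*| \le |q_r|$ in $\D^\Lambda$, and so $|q^*/q| \le 1$ there. The inequality is strict by the maximum principle, because $q^*(0) = 0$.
\end{proof}

In other words, when models on disjoint sets of edges are glued, the numbers $w_v/2$ multiply. Gluing in a single site with $w \le 2$ shows that the property survives when any $w_v$ is decreased.

\begin{proof}[Proof of Theorem~\ref{t.bc}]
(1) By Lemma~\ref{l.glue}(1), it suffices to treat a single edge with coupling $J > 0$ and $w = 2r$ at both ends, where $r^2 = \cosh J$. This case is the two-site result of \cite{KH}, and it has the following short proof. We have $p_W = q + q^*$ with $q = a + r\zeta b$, where
$$
a = e^J + 2r\zeta' + e^{-J} \zeta'^2, \qquad b = 1 + 2r\zeta' + \zeta'^2.
$$
The zeros of $a$ have modulus at least $e^J/(r + \sqrt{r^2 - 1}) > 1$. For $|\zeta'| = 1$, one computes
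$$
|a|^2 - r^2 |b|^2 = 4 (\cosh J - 1)(\Im \zeta')^2 \ge 0.
$$
So $|rb/a| \le 1$ in $\D$, the polynomial $q$ has no zeros in $\D^2$, and Lemma~\ref{l.glue}(2) applies.

(2) Let $P_v$ be the probability of $\sigma_v = 0$ in zero field. Letting all fields other than $h_v$ tend to zero, we see that the Lee-Yang property forces $P_v + (1 - P_v) \cosh h_v \neq 0$ on $\HH$. That is,
\begin{equation}\label{e.half}
P_v \le \tfrac12.
\end{equation}
On a tree with equality in \eqref{e.bc}, sum over the signs of the nonzero spins. The weight of $\eta = (\sigma_v^2)_v$ is then proportional to
$$
\prod_{\{u,v\}} (\cosh J_{uv})^{\eta_u \eta_v + 1 - (\eta_u + \eta_v)/2},
$$
which is invariant under $\eta \mapsto 1 - \eta$. So $P_v = \frac12$, and increasing $w_v$ violates \eqref{e.half}.

(3) The lower bound $2(\cosh J)^d$ follows from (1). For $d = 1$, the transfer matrix acts on even vectors as
$$
\begin{pmatrix} w & \sqrt{2w} \\ \sqrt{2w} & 2\cosh J \end{pmatrix}.
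$$
As $M \to \infty$, $P_v$ tends to the squared first component of its normalized Perron vector. This exceeds $\frac12$ when $w > 2 \cosh J$.

In general, \eqref{e.half} says that $w \le 2 \langle \cosh ( J \sum_{u \sim v} \sigma_u ) \rangle'$, where $\langle \cdot \rangle'$ refers to the torus with $v$ removed. Let $w \ge 2$ and $J \to 0$. Conditioning on all spins but one gives $\langle \sigma_u^2 \rangle' \le \frac12 + O(J)$ and $\langle \sigma_u \sigma_{u'} \rangle' = O(J)$ for $u \neq u'$. Hence $w \le 2 + dJ^2 + O(J^3)$, which matches the lower bound.

Finally, fix $\vartheta > 0$ and let $w = \vartheta e^{dJ}$. On a torus with $n$ sites, the weight of $\sigma$ divided by $e^{dJn}$ equals $\vartheta^{N_0} \prod_{\{u,v\}} k(\sigma_u, \sigma_v)$. Here $N_0$ is the number of vacant sites, $k = 1$ for equal spins, and $k \le e^{-J/2}$ otherwise.

Suppose $\vartheta > 1$. Keeping only the factors $k$ along a spanning tree, we see that the configurations with $N_0 \le 3n/4$ have total weight at most $3 \vartheta^{3n/4} (1 + 2e^{-J/2})^n$. The vacant configuration has weight $\vartheta^n$. For large $J$, \eqref{e.half} therefore fails on large tori.

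Suppose $\vartheta < 1$, and choose $\ell$ with $2^{d/\ell} \vartheta \le 1$. We argue by blocks, as in \cite{LR}. If $M \ge 2\ell$, partition the torus into boxes $B$ with sides in $[\ell, 2\ell)$. Otherwise let $B$ be the whole torus. The edges $\{x, x + e_i\}$ with $x \in B$ form a connected graph $\Gamma_B$ with $d|B|$ edges and at most $(1 + d/\ell)|B|$ vertices. Give its vertex $v$ the vacancy weight $2(w/2)^{\deg_B(v)/2d}$. Gluing these blocks recovers our model.

In $\Gamma_B$, normalize so that the configurations $\sigma \equiv \pm 1$ have weight $1$. The vacant configuration then has weight at most $(2^{d/\ell} \vartheta)^{|B|} \le 1$. Each of the boundedly many nonconstant configurations has weight $O(e^{-J/2})$. For large $J$, the polynomial
$$
q = 1 + \frac12 \sum_{\sigma \not\equiv \pm 1} W(\sigma) \prod_v \zeta_v^{1 - \sigma_v}
$$
thus has no zeros in the polydisc, and $p_W = q + q^*$. By Lemma~\ref{l.glue}, the Lee-Yang property holds on all tori once $J$ is large in terms of $\vartheta$ and $d$.
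\end{proof}

\begin{appendix}

\section{Stable Polynomials and Their Limits}

The three statements below are classical; compare \cite{LS} and \cite[Chapters VII--IX]{L}. We indicate the proofs for the form in which we use them. Note that a sequence converges in $\mathcal{A}_n$ if it converges locally uniformly and is eventually bounded in each norm $\|\cdot\|_\varepsilon$.

\begin{prop}[Lieb-Sokal]\label{p.ls}
For $J \ge 0$, the operator $T_J$ is continuous on $\mathcal{A}_n$. It maps stable polynomials to stable polynomials, and hence $\mathcal{S}_n$ into itself.
\end{prop}

\begin{proof}
It suffices to treat one edge. Cauchy's estimate with radius $(k/2\varepsilon)^{1/2}$ gives $\|\partial_u^k \partial_v^k F\|_{2\varepsilon} \le k! \, (2e^2 \varepsilon)^k \|F\|_\varepsilon$, and continuity follows by taking $\varepsilon$ small.

By \cite[Proposition~2.2]{LS}, if $p$ and $q$ are stable polynomials, then $p(\partial) q$ is stable or identically zero. Apply this with $p(s) = (1 + J s_u s_v / k)^k$ and let $k \to \infty$. The limit is nonzero because its homogeneous part of top degree is that of $q$.
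\end{proof}

\begin{prop}[Hermite-Biehler]\label{p.hb}
If $E$ is a stable polynomial, then $E + E^\# \in \mathcal{S}_n$.
\end{prop}

\begin{proof}
For $x + iy \in \HH^n$, the polynomial $g(s) = E(iy + sx)$ is stable in one variable. Factoring it gives $|g(-1)| \le |g(1)|$, that is, $|E^\#| \le |E|$ on $\HH^n$. So $E + \omega E^\#$ is stable for $0 < \omega < 1$, and we let $\omega \to 1$.
\end{proof}

\begin{prop}[P\'olya class]\label{p.polya}
For every $V \in \mathcal{A}_1$, we have $B_N V \to V$ in $\mathcal{A}_1$. If $V$ has order less than two, has no zeros in $\overline{\HH}$, and $V^\#/V$ is bounded there, then every $B_N V$ is stable.
\end{prop}

\begin{proof}
The map $B_N$ multiplies the Taylor coefficients by numbers in $[0,1]$ that tend to $1$. This gives the first claim.

For the second, write $V(h) = V(0) e^{bh} \prod_k (1 - h/z_k) e^{h/z_k}$, where $\Re z_k < 0$, and put $V_m = V / \prod_{k \le m} (1 - h/z_k)$. The function $V_m^\#/V_m$ is bounded in $\overline{\HH}$ and unimodular on the axis, so its modulus is at most $1$. Thus $|V_m(-x)| \le |V_m(x)|$ for $x > 0$. It follows that $b_m = V_m'(0)/V_m(0) = b + \sum_{k \le m} 1/z_k$ has nonnegative real part. The functions
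$$
V(0) e^{b_m h} \prod_{k \le m} (1 - h/z_k)
$$
therefore belong to $\mathcal{S}_1$. They converge to $V$ locally uniformly, under a common bound $C \exp(C|h|^\rho)$ with $\rho < 2$. Hence $V \in \mathcal{S}_1$.

If $q$ is a stable polynomial, then $\Re (q'/q) \ge 0$ on $\HH$. So $q + hq'/N$ is stable for each fixed $h \in \HH$, and $(1 + h\partial_t/N)^N q(t)$ is stable in $(h,t)$. Letting $t \to 0$, we see that $B_N q$ is stable or identically zero. The same then holds for $B_N V$, and $B_N V(0) = V(0) \neq 0$.
\end{proof}

\end{appendix}

\end{document}
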